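# Integrable lattice dynamics for the SS-model and the $\mathcal N=2$ Sine-Gordon model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An integrable space-time lattice discretization is constructed for Fateev's two-parameter SS-model, in the regime with one real exponential interaction. It rests on a new solution of the Yang-Baxter equation, given in closed form by two Faddeev-Volkov weights and a $2\times2$ matrix acting on the fermions. This solution generates a local, unitary time evolution which conserves the transfer matrices of the quantum affine superalgebra of type $D(2,1;\alpha)$. On a line in parameter space one recovers the lattice $\mathcal N=2$ Sine-Gordon model of Ridout and Teschner, for which no time evolution was known. For an odd number of lattice cells, its evolution conserves four supercharges that satisfy the $\mathcal N=(2,2)$ supersymmetry algebra exactly.

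## 1 Introduction

### 1.1 Motivation

A lattice regularization of an integrable field theory is most useful when its variables are the fields themselves and its quantum algebra is that of the continuum theory. Ridout and Teschner [1] proposed a scheme for finding such regularizations. They obtained lattice Lax matrices for four models, including the $\mathcal N=2$ Sine-Gordon model, but did not define a time evolution. Meneghelli and Teschner [2] later constructed evolution operators and Q-operators for the bosonic $\mathfrak{sl}(M)$ affine Toda theories. They left the models based on superalgebras open.

The $\mathcal N=2$ Sine-Gordon model occupies a line in Fateev's two-parameter SS-model [3], which also contains the dual description of the sausage sigma model. The algebra behind this family is $\mathcal U_q(\widehat D(2,1;\alpha))$ [4]. Bazhanov, Lukyanov and Runov [5], working in another regime of the family, asked for a lattice model based on this algebra or on $\mathcal U_q(\widehat{\mathfrak{sl}}(2|2))$. We know of no discretization of the two-parameter model in terms of its fields.

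### 1.2 Aims

We extend the fermionic construction of [1] from the supersymmetric line to the two-parameter family, and we supply its dynamics. There are four results.

- Lattice vertex operators built from two bosons and one fermion per site obey every relation of the screening charges of the SS-model.
- The R-operator exchanging two sites has the closed form (4.3). It is unitary and solves the Yang-Baxter equation.
- It defines a local time evolution which conserves the transfer matrices. This includes the $\mathcal N=2$ model of [1], for any number of cells.
- For an odd number of cells, that model has exact $\mathcal N=(2,2)$ supersymmetry at finite lattice spacing.

Identities containing unbounded exponentials are meant algebraically, with the exponentials acting on meromorphic functions by shifts. The Yang-Baxter equation is proved for formal power series. Unitarity holds on the Hilbert space. We do not prove that a quantum continuum limit exists.

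### 1.3 Structure of this paper

Section 2 introduces the models and Section 3 the lattice vertex operators. The R-operator is constructed in Section 4 and the time evolution in Section 5. Section 6 treats the supersymmetric line. After a brief outlook, two appendices contain the longer proofs.

## 2 The models of interest

### 2.1 Lagrangian formulation

Let $\epsilon=(\epsilon_1,\epsilon_2,\epsilon_3)$ run over the four triples of signs with $\epsilon_1\epsilon_2\epsilon_3=1$. For $b,\beta>0$, the SS-model has the action
$$
S=\int d^2z\,\Big(\frac1{4\pi}\sum_{k=1}^3(\partial_\alpha\phi_k)^2-\mu_0\sum_\epsilon e^{\epsilon_1b\phi_1+i\epsilon_2\beta\phi_2+i\epsilon_3\sqrt\kappa\,\phi_3}\Big),\qquad \kappa=2+b^2-\beta^2 .\tag{2.1}
$$
At $\beta=b$ this is the bosonized $\mathcal N=2$ Sine-Gordon model of [1, §2.2]. We define
$$
h_1=\tfrac{i\pi}2b^2,\qquad h_2=-\tfrac{i\pi}2\beta^2,\qquad h_3=-h_1-h_2,\qquad \langle\epsilon,\epsilon'\rangle=\sum_kh_k\epsilon_k\epsilon'_k .
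$$
We take $b^2$ and $\beta^2$ to be irrational, although Sections 4.1–4.3 do not need this.

### 2.2 The algebra of screening charges

For a suitable orientation, the chiral halves of the four exponentials braid with the factors $\omega(\epsilon,\epsilon')=-e^{\langle\epsilon,\epsilon'\rangle}$. Let $\mathcal F$ be the free algebra on four odd generators $F_\epsilon$, and let $\mathcal I$ be the kernel of the quantum symmetrizer for $\omega$. Expanding products of screening charges in ordered integrals produces this symmetrizer. The charges therefore generate the Nichols algebra $\mathcal F/\mathcal I$ [6].

We obtain a Borel subalgebra $\mathcal B_-$ by adjoining primitive elements $H^k$ with $[H^k,F_\epsilon]=\epsilon_kF_\epsilon$. Its coproduct is
$$
F_\epsilon\mapsto F_\epsilon\otimes k_\epsilon^{-1}+k_\epsilon\otimes F_\epsilon,\qquad k_\epsilon=e^{\langle\epsilon,H\rangle/2}.\tag{2.2}
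$$
All tensor products are graded. One has $\langle\epsilon,\epsilon\rangle=0$, and $\langle\epsilon,\epsilon'\rangle=2h_k$ if $\epsilon$ and $\epsilon'$ agree only in the $k$-th entry. This is the tetrahedral Dynkin diagram of $\widehat D(2,1;\alpha)$ with $\alpha=h_2/h_1$ [7]. At $h_3=0$ it becomes the square diagram of $\widehat{\mathfrak{sl}}(2|2)$.

## 3 Lattice vertex operators

Each site carries the space $L^2(\mathbb R^2)\otimes\mathbb C^2$. Let $x$ be the first coordinate and $y$ be $i$ times the second. Let $\psi^\pm$ be mutually adjoint fermions with $\{\psi^+,\psi^-\}=1$. We put
$$
H^1=\partial_x,\qquad H^2=\partial_y,\qquad H^3=\psi^+\psi^--\tfrac12,\qquad f_\epsilon=e^{\epsilon_1x+\epsilon_2y}\,\psi^{\epsilon_3}.\tag{3.1}
$$
*For every $\lambda$, setting $\pi_\lambda(F_\epsilon)=\lambda f_\epsilon$ defines a representation of $\mathcal B_-$.* The proof is in Appendix A.

On a chain of $2N$ sites, with $N\ge2$, the coproduct gives the lattice screening charges
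$$
\mathsf F_\epsilon(\lambda_1,\dots,\lambda_{2N})=\sum_n\lambda_n\,e^{\epsilon_1X_n+\epsilon_2Y_n}\,\Psi_n^{\epsilon_3}.\tag{3.2}
$$
With $\Sigma^k_n=\frac{h_k}2\big(\sum_{j<n}H^k_j-\sum_{j>n}H^k_j\big)$, the operators here are
$$
X_n=x_n+\Sigma_n^1,\qquad Y_n=y_n+\Sigma_n^2,\qquad \Psi_n^\pm=\psi_n^\pm e^{\pm\Sigma_n^3}.
$$
The bosons will enter the dynamics only through the local combinations
$$
\begin{aligned}
\xi_n&=X_{n+1}-X_n=x_{n+1}-x_n+\tfrac{h_1}2(H^1_n+H^1_{n+1}),\\
\eta_n&=Y_{n+1}-Y_n=y_{n+1}-y_n+\tfrac{h_2}2(H^2_n+H^2_{n+1}).
\end{aligned}\tag{3.3}
$$
The operators $\xi_n$ and $i\eta_n$ are self-adjoint. We have $[\xi_n,X_m]=h_1(\delta_{m,n}+\delta_{m,n+1})$, and likewise for $\eta_n$ and $Y_m$ with $h_2$.

## 4 The fundamental R-operator

### 4.1 Definition

Consider two sites with $\lambda:=\lambda_1/\lambda_2=e^\theta$, $\theta>0$, and write $\xi=\xi_1$, $\eta=\eta_1$. We need the Faddeev-Volkov weight [8], an even function satisfying
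$$
\frac{w_h(\xi+h)}{\cosh(\xi+\theta)}=\frac{w_h(\xi-h)}{\cosh(\xi-\theta)}=:\tilde w_h(\xi).\tag{4.1}
$$
The function $\tilde w_h$ is then even too. For $h=i\gamma$ with $\gamma$ real, we take the meromorphic continuation of
$$
w_h(\xi)=\exp\Big(i\int_0^\infty\frac{dt}t\,\frac{(\cos\xi t-1)\sin\theta t}{\sinh(\pi t/2)\sinh\gamma t}\Big).\tag{4.2}
$$
This solves (4.1) because $\tanh\xi=\int_0^\infty dt\,\sin(\xi t)/\sinh(\pi t/2)$.

The fermionic states are $|0\rangle$, the one-particle states $\psi_1^+|0\rangle$ and $\psi_2^+|0\rangle$, and $|2\rangle=\psi_1^+\psi_2^+|0\rangle$. In this basis we define
$$
\check R(\theta)=r\oplus M\oplus r,\qquad r=w_{h_1}(\xi)\,w_{h_2}(\eta),\qquad M=\tilde w_{h_1}(\xi)\,\tilde w_{h_2}(\eta)\,M_0,\tag{4.3}
$$
where
$$
M_0=\cosh\theta\cosh\xi\cosh\eta+\sinh\theta\sinh\xi\sinh\eta\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\sinh\theta\cosh\theta\;J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
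$$
A short computation gives
$$
\det M_0=\cosh(\xi+\theta)\cosh(\xi-\theta)\cosh(\eta+\theta)\cosh(\eta-\theta).\tag{4.4}
$$

### 4.2 The intertwining property

*The operator $\check R$ commutes with each $H^k_1+H^k_2$ and satisfies*
$$
\check R(\theta)\,\mathsf F_\epsilon(\lambda_1,\lambda_2)=\mathsf F_\epsilon(\lambda_2,\lambda_1)\,\check R(\theta).\tag{4.5}
$$

The first assertion is clear from (3.3). For the second, fix $\epsilon$ and put
$$
Z=e^{\epsilon_1\xi+\epsilon_2\eta},\qquad u=\binom\lambda Z,\qquad v=\binom1{\lambda Z}.
$$
A subscript $\pm$ will denote evaluation at $(\xi\pm\epsilon_1h_1,\eta\pm\epsilon_2h_2)$. We first establish the identities
$$
\begin{aligned}
Mu&=r_-v,&(Jv)^tM&=r_+(Ju)^t&&\quad(\epsilon_3=+),\\
MJu&=r_-Jv,&v^tM&=r_+u^t&&\quad(\epsilon_3=-).
\end{aligned}\tag{4.6}
$$
By (4.1), $r_\pm=\tilde w_{h_1}\tilde w_{h_2}\cosh(\epsilon_1\xi\pm\theta)\cosh(\epsilon_2\eta\pm\theta)$. For $\epsilon_3=+$, put $B=2\cosh(\xi-\eta)$. Then
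$$
4M_0=\begin{pmatrix}\lambda(Z+Z^{-1})+\lambda^{-1}B&\lambda^{-2}-\lambda^2\\ \lambda^2-\lambda^{-2}&\lambda^{-1}(Z+Z^{-1})+\lambda B\end{pmatrix}.
$$
Hence
$$
4M_0u=(\lambda^{-2}Z+\lambda^2Z^{-1}+B)\,v=4\cosh(\epsilon_1\xi-\theta)\cosh(\epsilon_2\eta-\theta)\,v,
$$
which is the first identity. The one below it follows from $M_0(\xi,-\eta)=JM_0(\xi,\eta)J^{-1}$. The identities on the right follow from those on the left, since $M^tJM=(\det M)J$ and $\det M=r_+r_-$ by (4.4).

Now set $g=e^{h_3/4}$ and $\mathsf D=e^{\epsilon_1X_1+\epsilon_2Y_1}$. We have $e^{\epsilon_1X_2+\epsilon_2Y_2}=g^2Z\mathsf D$, $\mathsf D\check R=\check R_-\mathsf D$ and $Z_-=g^4Z$. Equation (4.5) therefore reads
$$
\check R\,(\lambda\Psi_1^{\epsilon_3}+g^2Z\Psi_2^{\epsilon_3})=(\Psi_1^{\epsilon_3}+\lambda g^2Z\Psi_2^{\epsilon_3})\,\check R_- .\tag{4.7}
$$

- For $\epsilon_3=+$, the bracket on the left sends $|0\rangle$ to $gu$. It maps one-particle states to $|2\rangle$ by the row vector $g^{-1}(Ju_-)^t$.
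- For $\epsilon_3=-$, it sends $|2\rangle$ to $gJu$. It maps one-particle states to $|0\rangle$ by the row vector $g^{-1}u_-^t$.

The bracket on the right acts in the same way with $v$ in place of $u$. So (4.7) consists of the left identities in (4.6), together with the right identities evaluated at the shifted point. This proves (4.5).

### 4.3 Unitarity

*The operator $\check R(\theta)$ is unitary.*

It is a matrix-valued function of commuting operators, so it suffices to check unitarity for real $\xi$ and imaginary $\eta$. Formula (4.2) gives $\overline{w_h(\bar\xi)}=1/w_h(\xi)$. Together with evenness and (4.1), this shows that on both the real and the imaginary axis
$$
|w_h|=1,\qquad |\tilde w_h(\xi)|^{-2}=\cosh(\xi+\theta)\cosh(\xi-\theta).
$$
The first and third coefficients in $M_0$ are real and the second is imaginary. Thus $M_0^\dagger M_0=\det M_0$, and (4.4) gives $M^\dagger M=1$.

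The arguments of Sections 4.2 and 4.3 also apply at the sausage point $\beta=0$. There one drops $y$, puts $\eta=0$, and replaces $w_{h_2}$ and $\tilde w_{h_2}$ by $1$ and $1/\cosh\theta$.

### 4.4 The Yang-Baxter equation

Equation (4.1) also has the formal solution
$$
w_h(\xi)=\exp\Big(\frac{\xi^2}{2h}+\sum_{k\ge1}\frac{(-1)^k\cosh2k\xi}{k\,\lambda^{2k}\sinh2kh}\Big).\tag{4.8}
$$
Conjugation by $\check R$ turns the vertex operators into rational expressions that involve $w_h$ only through (4.1). The choices (4.2) and (4.8) therefore act on them in the same way.

*With the weight (4.8), one has*
$$
\check R_{12}(\theta')\,\check R_{23}(\theta+\theta')\,\check R_{12}(\theta)=\check R_{23}(\theta)\,\check R_{12}(\theta+\theta')\,\check R_{23}(\theta')\tag{4.9}
$$
*as formal series in $e^{-\theta}$ and $e^{-\theta'}$.* This is proved in Appendix B.

## 5 Lattice light-cone approach to the SS-model

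### 5.1 Time evolution and conserved quantities

Take $\lambda_n=e^{\theta/2}$ for odd $n$ and $\lambda_n=e^{-\theta/2}$ for even $n$. Let $\Omega$ be the automorphism of a site that reverses the signs of $x$, $y$, $H^1$, $H^2$ and $\psi^\pm$. We extend the site operators to all $n\in\mathbb Z$ by $O_{n+2N}=O_n$ (the *periodic* chain) or by $O_{n+2N}=\Omega(O_n)$ (the *twisted* chain). Let $\mathsf S$ be a unitary with $\mathsf SO_n\mathsf S^{-1}=O_{n+1}$, and define
$$
\mathsf U_\pm=\mathsf S^{\pm1}\,\mathsf U_0,\qquad \mathsf U_0=\prod_{k=1}^N\check R_{2k-1,2k}(\theta).\tag{5.1}
$$
These unitaries are the two light-cone translations. Since $\check R$ is invariant under $\Omega\otimes\Omega$, $\mathsf S^2$ commutes with $\mathsf U_0$, and so $[\mathsf U_+,\mathsf U_-]=0$. The time step $\mathsf U_+\mathsf U_-=(\mathsf S\mathsf U_0\mathsf S^{-1})\mathsf U_0$ consists of two layers of nearest-neighbour operators.

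Suppose that $h_3\ne0$. The quantum double of $\mathcal B_-$ has a universal R-matrix $\mathcal R$ with second factor in $\mathcal B_-$. At generic couplings this double is $\mathcal U_q(\widehat D(2,1;\alpha))$ at level zero [7]. Let $\mathcal V$ be a finite-dimensional weight module, such as the 18-dimensional one of [9]. Section 3 allows us to define the formal series
$$
L_n(\mu)=(\pi_{\mathcal V}\otimes\pi_\mu)(\mathcal R),\qquad \mathsf T_{\mathcal V}(\mu)=\operatorname{str}_{\mathcal V}\,L_{2N}(\lambda_{2N}\mu)\cdots L_1(\lambda_1\mu).
$$
The $\mathsf T_{\mathcal V}(\mu)$ commute with each other by the Yang-Baxter equation for $\mathcal R$.

*On the periodic chain, every $\mathsf T_{\mathcal V}(\mu)$ commutes with $\mathsf U_\pm$.*

Indeed, $\mathcal R_{13}\mathcal R_{12}$ is the image of $\mathcal R$ under the coproduct in the second factor. The entries of $L_2(\lambda_2\mu)L_1(\lambda_1\mu)$ are therefore universal expressions in $\mathsf F_\epsilon(\lambda_1,\lambda_2)$ and $H_1^k+H^k_2$. By (4.5),
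$$
\check R\,L_2(\lambda_2\mu)L_1(\lambda_1\mu)=L_2(\lambda_1\mu)L_1(\lambda_2\mu)\,\check R.\tag{5.2}
$$
So $\mathsf U_0$ exchanges the two values of $\lambda_n$ in $\mathsf T_{\mathcal V}$. By cyclicity of the supertrace, $\mathsf S^{\pm1}$ exchanges them back.

### 5.2 Classical continuum limit

This subsection identifies the field theory by a formal Taylor expansion. No proof depends on it.

Let $G=e^{\xi^2/2h_1+\eta^2/2h_2}$, and let $\mathsf P=\frac12-2H_1^3H_2^3$ be the projector onto one-particle states. Inserting (4.8) and using $\det M=r_+r_-$, we find $\check R=G\,(1\oplus e^{-h_3/2}J\oplus1)\,e^{\mathsf W}$, where
$$
\begin{aligned}
\mathsf W={}&\lambda^{-1}\sum_\epsilon e^{\epsilon_1\xi+\epsilon_2\eta}\,\psi_1^{-\epsilon_3}\psi_2^{\epsilon_3}-\lambda^{-2}\Big(\frac{\cosh2\xi}{\sinh2h_1}+\frac{\cosh2\eta}{\sinh2h_2}\Big)\\
&-\lambda^{-2}\,\mathsf P\,(\tanh h_1\cosh2\xi+\tanh h_2\cosh2\eta)+O(\lambda^{-3}).
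\end{aligned}
$$
Label the R-operators in the evolution by their link $n$ and layer $t$, with $n-t$ even. To first order in $\mathsf W$, conjugation by $\check R$ subtracts $\xi+h_1\partial_\xi\mathsf W$ from $X_1$ and $X_2$. Hence
$$
\xi(n,t+1)-\xi(n,t-1)=(\xi+h_1\partial_\xi\mathsf W)(n-1,t)-(\xi+h_1\partial_\xi\mathsf W)(n+1,t),
$$
and similarly for $\eta$. The matrix $J$ moves $\psi_1$ to the right, and moves $\psi_2$ to the left with a change of sign.

Let $\Delta$ be the lattice spacing, $\lambda^{-1}=m\Delta$ and $\varsigma=(-1)^{(n-t)/2}$. We substitute
$$
(\xi,\eta,\psi_1,\psi_2)=\varsigma\,(\varphi_1,\varphi_2,\Delta^{1/2}\chi_R,\Delta^{1/2}\chi_L).
$$
The new fields are periodic on the periodic chain if $N$ is even, and on the twisted chain if $N$ is odd. Let $\partial_\pm$ be the sum and difference of the time and space derivatives. In the classical limit, and to leading order in $\Delta$, we obtain
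$$
\partial_+\partial_-\varphi_k=2h_k\frac{\partial\mathcal W}{\partial\varphi_k},\qquad \partial_+\chi_R^\pm=\frac{\partial\mathcal W}{\partial\chi_R^\mp},\qquad \partial_-\chi_L^\pm=\frac{\partial\mathcal W}{\partial\chi_L^\mp},
$$
with
$$
\mathcal W=m\sum_\epsilon e^{\epsilon_1\varphi_1+\epsilon_2\varphi_2}\chi_R^{-\epsilon_3}\chi_L^{\epsilon_3}+h_3\,\chi_R^+\chi_R^-\chi_L^+\chi_L^--m^2\Big(\frac{\cosh2\varphi_1}{2h_1}+\frac{\cosh2\varphi_2}{2h_2}\Big).
$$
For $\varphi_1=b\phi_1$ and $\varphi_2=i\beta\phi_2$, this is (2.1) with $\phi_3$ traded for a Thirring fermion. The last term is the contact term of the kind discussed in [1, §2.2]. At $\beta=b$ the Thirring coupling vanishes and we have the $\mathcal N=2$ Sine-Gordon equations.

## 6 The $\mathcal N=2$ Sine-Gordon model on the lattice

From now on $h_1=-h_2=h$ and $q=e^{-2h}=e^{-i\pi b^2}$. The auxiliary space used in [1] is special to this line, so we treat its Lax matrices directly.

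### 6.1 The Lax matrix

Label the triples $(+,+,+)$, $(+,-,-)$, $(-,-,+)$, $(-,+,-)$ by $j=0,1,2,3\in\mathbb Z_4$. Put $q_j=q^{(-1)^j}$, $a_j=q_j-q_j^{-1}$ and $a=a_0$, and define
$$
(\mathsf p_0,\mathsf p_1)=(-hH^1,-hH^2),\qquad(\mathsf z_0,\mathsf z_1)=(2x,-2y),\qquad \mathsf p_{j+2}=-\mathsf p_j,\qquad \mathsf z_{j+2}=-\mathsf z_j .
$$
The matrix unit $E_{ij}$ has parity $i+j$. On $\mathbb C^{2|2}$ we set $F_j=E_{j+1,j}$ and $K_j=1+(q_j-1)(E_{jj}+E_{j+1,j+1})$. The Lax matrix is $L=C\bar LC$, where $C=\sum_jE_{jj}\,q^{H^3/4}e^{\mathsf p_j/2}$ and
$$
\begin{aligned}
\bar L&=1+\mu\sum_ja_jE_{j,j+1}f_j+\mu^2\sum_jE_{j,j+2}\,c_j,\\
c_j&=-a_j(f_{j+1}f_j+q_j^{-1}f_jf_{j+1})=-a_jq_j^{-1/2}e^{\mathsf z_j}q^{-H^3}.
\end{aligned}
$$
Explicitly,
$$
L(\mu)=\sum_j\Big(E_{jj}\,q^{H^3/2}e^{\mathsf p_j}+\mu a_jE_{j,j+1}\,\psi^{(-)^j}e^{(\mathsf p_j+\mathsf p_{j+1}+\mathsf z_{j-1}+\mathsf z_j)/2}-\mu^2a_jE_{j,j+2}\,q^{-H^3/2}e^{\mathsf z_j}\Big).\tag{6.1}
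$$

*This matrix satisfies (5.2).* To see this, we first check that
$$
[\bar L,F_j]=\mu\,(K_j^{-1}f_j\bar L-\bar LK_jf_j).\tag{6.2}
$$

- At order $\mu$, both sides equal $-a_j(E_{jj}+E_{j+1,j+1})f_j$.
- At order $\mu^2$, both equal $E_{j-1,j}c_{j-1}-E_{j+1,j+2}c_j$, because $f_j^2=f_jf_{j+2}=0$.
- At order $\mu^3$, the right side vanishes because $f_jc_i=q_jc_if_j$.

Since $CF_jC^{-1}=F_jk_j$ and $Cf_jC^{-1}=K_j^{1/2}f_j$, equation (6.2) says that $L$ intertwines the coproduct (2.2) with its opposite. The product $L_2(\lambda_2\mu)L_1(\lambda_1\mu)$ is then an intertwiner too. After removing the factors $C$ built from $H_1+H_2$, it obeys (6.2) with $\mathsf F_j(\lambda_1,\lambda_2)$ in place of $f_j$.

Its coefficient of $\mu^k$ has only entries $(i,i+k)$. For $k=1,2,3$, row $j+1-k$ of (6.2) expresses the entry in that row through the coefficient of $\mu^{k-1}$. These three coefficients are therefore universal polynomials in the $\mathsf F_j$, and (4.5) applies to them. The remaining coefficient, that of $\mu^4$ in $L_2L_1$, is
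$$
a^2\lambda_1^2\lambda_2^2\sum_jE_{jj}\,q^{-(H^3_1+H^3_2)/2}\,e^{\mathsf z_{j,2}-\mathsf z_{j,1}}.
$$
It is symmetric in $\lambda_1,\lambda_2$ and commutes with $\check R$ by (3.3). This proves (5.2).

### 6.2 Recombining left- and right-movers

Let $\tau=\sum_j(-1)^jE_{j+2,j}$, so that $\tau^2=1$ and $\tau L\tau=\Omega(L)$. Make the unitary change of variables $\tilde{\mathsf p}_j=-\mathsf z_j$, $\tilde{\mathsf z}_j=\mathsf p_j$, $\tilde\psi^\pm=\psi^\mp$, $\tilde H^3=-H^3$. Then (6.1) gives
$$
-\frac{\tau L(\mu)}{a\mu^2}=\sum_j\Big(E_{jj}\,q^{\tilde H^3/2}e^{\tilde{\mathsf p}_j}-\frac{E_{j+1,j}}\mu\,\tilde\psi^{(-)^j}e^{(\tilde{\mathsf p}_j+\tilde{\mathsf p}_{j+1}+\tilde{\mathsf z}_{j-1}+\tilde{\mathsf z}_j)/2}-\frac{E_{j+2,j}}{\mu^2a_j}\,q^{-\tilde H^3/2}e^{\tilde{\mathsf z}_j}\Big).\tag{6.3}
$$

Formulae (6.1) and (6.3) are the matrices $L^+(\mu_+)$ and $L^-(\mu_-)$ of [1, §7.5]. Our indices $0,1,2,3$ are their $1,3,2,4$. Writing their canonical variables as $\hat p_i,\hat q_i$, the dictionary for $L^+$ is
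$$
\mathsf p_0=\pi b\hat p_1,\qquad \mathsf p_1=-i\pi b\hat p_2,\qquad \mathsf z_0=2b\hat q_1+\mathsf p_0,\qquad \mathsf z_1=-2ib\hat q_2+\mathsf p_1,
$$
with $H^3$ equal to their fermion number $\rho$, normalized to $\pm\frac12$. For $L^-$ the same formulae hold with tildes. The spectral parameters and fermions are matched by
$$
\begin{aligned}
L^+:&\quad a^2\mu^2=i\mu_+^2,&(\psi^+,\psi^-)&=\tfrac{\mu_+}{a\mu}\,(q^{3/4}\psi,\,-q^{-3/4}\bar\psi),\\
L^-:&\quad \mu^2=-i\mu_-^2,&(\tilde\psi^+,\tilde\psi^-)&=\tfrac{\mu}{\mu_-}\,(q^{-3/4}\psi,\,q^{3/4}\bar\psi).
\end{aligned}
$$
The ratio of the two values of $\mu$ may thus be taken to be $e^\theta=2|\sin\pi b^2|\,\mu_-/\mu_+$. So $\theta>0$ at small lattice spacing.

In the supertrace of $L_N^-L_N^+\cdots L_1^-L_1^+$, number the factors cyclically so that the $L^-$ sit on odd sites. Move all factors $\tau$ to the left, which applies $\Omega$ to some of the sites. Up to a scalar and on-site unitaries, the commuting transfer matrices of [1] become
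$$
\mathsf T(\mu)=\operatorname{str}\,\tau^NL_{2N}(\lambda_{2N}\mu)\cdots L_1(\lambda_1\mu).
$$
The argument following (5.2) now applies, with $\tau L\tau=\Omega(L)$ accounting for the twist. We conclude:

*The transfer matrices of the lattice $\mathcal N=2$ Sine-Gordon model commute with the unitary evolution (5.1), taken on the periodic chain for even $N$ and on the twisted chain for odd $N$.*

### 6.3 Exact supersymmetry

We work on the twisted chain, which is the model of [1] when $N$ is odd. There, for all $n\in\mathbb Z$, we can define
$$
X_n=x_n-\frac{h_1}2\sum_{j=1}^{2N-1}H^1_{n+j},\qquad X'_n=\frac{h_1}2H^1_n-\sum_{j=1}^{2N-1}(-1)^jx_{n+j},
$$
and $Y_n$, $Y'_n$ in the same way with $h_2$, $H^2$ and $y$. This agrees with Section 3 for $1\le n\le 2N$. These sequences are the unique antiperiodic solutions of $X_{n+1}-X_n=X'_{n+1}+X'_n=\xi_n$. For indices in one period, they satisfy
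$$
[\xi_m,X'_n]=h_1(\delta_{n,m}-\delta_{n,m+1}),\qquad [X'_n,X_m]=h_1\delta_{n,m},\tag{6.4}
$$
where the Kronecker symbols are continued antiperiodically. The supercharges are
$$
\mathsf Q^\pm=\sum_{n=1}^{2N}\lambda_n\,\psi_n^\pm\sinh(X_n\pm Y_n),\qquad \tilde{\mathsf Q}^\pm=\sum_{n=1}^{2N}\lambda_n^{-1}\,\psi_n^\pm\sinh(X'_n\mp Y'_n).\tag{6.5}
$$
Each pair is formally adjoint.

*All four operators commute with $\mathsf U_\pm$. All their anticommutators vanish, except for $\mathsf P_R=\{\mathsf Q^+,\mathsf Q^-\}$ and $\mathsf P_L=\{\tilde{\mathsf Q}^+,\tilde{\mathsf Q}^-\}$.*

The Jacobi identity then shows that $\mathsf P_R$ and $\mathsf P_L$ commute with the supercharges and with each other. This is the $\mathcal N=(2,2)$ algebra.

We begin with conservation. The summands in (6.5) are periodic in $n$, so $\mathsf S^{\pm1}$ merely exchanges the two values of $\lambda_n$. It remains to show that each $\check R$ exchanges its two parameters. For $\mathsf Q^\pm$ this is (4.5), since $2\mathsf Q^+=\mathsf F_0-\mathsf F_2$ and $2\mathsf Q^-=\mathsf F_1-\mathsf F_3$.

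For $\tilde{\mathsf Q}^\sigma$, (6.4) shows that only the terms $n=1,2$ fail to commute with $\check R_{12}$. These terms add up to
$$
\frac1{2\lambda_1}\sum_{\epsilon:\ \epsilon_3=-\sigma}\epsilon_1\,(Z\psi_1^\sigma-\lambda\psi_2^\sigma)\,\mathsf D',\qquad \mathsf D'=e^{-\epsilon_1X_2'-\epsilon_2Y_2'}.
$$
We have $\mathsf D'\check R=\check R_-\mathsf D'$, and $Z_-=Z$ because $h_3=0$. So we need
$$
\check R\,(Z\psi_1^\sigma-\lambda\psi_2^\sigma)=(\lambda Z\psi_1^\sigma-\psi_2^\sigma)\,\check R_- .
$$
For $\sigma=+$, the left bracket consists of the column $-Ju$ and the row $u^t$. For $\sigma=-$, it consists of the column $u$ and the row $-(Ju)^t$. The right bracket has $v$ in place of $u$. The required relation is therefore (4.6) once more.

We turn to the anticommutators. Put $\Phi_n^\pm=X_n\pm Y_n$ and $\Pi_n^\pm=X'_n\pm Y'_n$. All of these operators with a given superscript commute, because they are linear combinations of the $\xi_j\pm\eta_j$ and $h_1+h_2=0$. Hence each supercharge squares to zero.

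By (6.4), $\Phi_m^\pm$ commutes with $\Pi_n^\mp$ for $m\neq n$. Together with $(\psi_n^\pm)^2=0$, this gives $\{\mathsf Q^\pm,\tilde{\mathsf Q}^\pm\}=0$. Finally,
$$
\{\mathsf Q^\pm,\tilde{\mathsf Q}^\mp\}=\sum_n\sinh\Phi_n^\pm\sinh\Pi_n^\pm=\frac12\sum_n\big(\cosh(\Phi^\pm_n+\Pi^\pm_n)-\cosh(\Phi^\pm_n-\Pi^\pm_n)\big).
$$
This sum telescopes to zero, since $\Phi^\pm_{n+1}-\Pi^\pm_{n+1}=\Phi^\pm_n+\Pi^\pm_n$.

For slowly varying fields, $X_n\approx-\frac12\varsigma\Delta\,\partial_-\varphi_1$ on odd sites and $X_n\approx\varsigma\varphi_1$ on even sites. Formally, $\mathsf Q^\pm$ then becomes proportional to the integral of
$$
\chi_R^\pm\,\partial_-(\varphi_1\pm\varphi_2)-2m\,\chi_L^\pm\sinh(\varphi_1\pm\varphi_2),
$$
which is the continuum supercharge.

### 6.4 Comparison to other approaches

The weight $w_h$ and the staggered light-cone evolution are due to Faddeev and Volkov [8]. Obtaining an R-matrix from linear intertwining equations is Jimbo's method [10], whereas [2] evaluates the product formula for $\mathcal R$. Relation (6.3) is the analogue of the equivalence between two Sinh-Gordon lattices described in [1, §6.5].

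Supersymmetric lattice Wess-Zumino models are known which keep one supercharge with a local action [11], or all four with a non-local one [12]. Here the evolution is strictly local and integrable. The non-locality is confined to the supercharges, whose densities contain sums over the chain.

## 7 Outlook

The next step is to construct Baxter Q-operators from $\check R$ and to study the spectrum. This requires an analytic version of (4.9) and control over the domains of the conserved quantities. The fermionic $\mathfrak{sl}(2|1)$ Toda model of [1] is not a member of the family (2.1), and its time evolution is not covered here.

## Appendices

## A The relations of the screening charges on the lattice

We must show that $\pi=\pi_1$ annihilates $\mathcal I$. Let $\partial_\epsilon$ act on a word by deleting each occurrence of $F_\epsilon$ in turn, with a factor $\omega(\epsilon,\epsilon')$ for every letter $F_{\epsilon'}$ on its left. Define $\partial'_\epsilon$ in the same way using the letters on the right. We use the standard facts [6] that $\mathcal I$ is a graded Hopf ideal of the braided Hopf algebra $\mathcal F$, and that it is preserved by $\partial_\epsilon$ and $\partial_\epsilon'$.

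Suppose that $U\in\mathcal I$ has $\pi(U)\neq0$. Choose it homogeneous in each generator and of minimal length $n$. Let $\nu\in\mathbb Z^3$ be the sum of the triples in any of its words.

We first show that $\pi(U)$ is a scalar. Put $\bar\epsilon=(-\epsilon_1,-\epsilon_2,\epsilon_3)$, $K=k_\epsilon^2$ and $e=e^{-\epsilon_1x-\epsilon_2y}\psi^{-\epsilon_3}K$. Then
$$
\{e,f_{\epsilon'}\}=\delta_{\epsilon',\epsilon}K+\delta_{\epsilon',\bar\epsilon}K',\qquad K'=e^{-2\epsilon_1x-2\epsilon_2y}\,e^{h_3(1-2\epsilon_3H^3)}K .
$$
Moreover, $Kf_{\epsilon'}=e^{\langle\epsilon,\epsilon'\rangle}f_{\epsilon'}K$ and $f_{\epsilon'}K'=e^{\langle\bar\epsilon,\epsilon'\rangle}K'f_{\epsilon'}$. It follows that
$$
e\,\pi(U)-(-1)^n\pi(U)\,e=K'\,\pi(\partial_{\bar\epsilon}U)-(-1)^n\pi(\partial'_\epsilon U)\,K .
$$
The right side vanishes by minimality. Write $\pi(U)=e^{\nu_1x+\nu_2y}A$, where $A$ acts on the fermion and has charge $\nu_3\in\{0,\pm1\}$. We obtain
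$$
e^{\langle\epsilon,\nu\rangle}\psi^{-\epsilon_3}A=(-1)^nA\,\psi^{-\epsilon_3}\qquad\text{for all }\epsilon .
$$
If $\nu_3=\pm1$, the choice $\epsilon_3=\nu_3$ forces $A=0$. So $\nu_3=0$, $n$ is even, and $A=c\,\psi^-\psi^++c'\psi^+\psi^-$. The four equations become
$$
c=e^{\pm(h_1\nu_1+h_2\nu_2)}c',\qquad c'=e^{\pm(h_1\nu_1-h_2\nu_2)}c .
$$
They imply $e^{2h_1\nu_1}=e^{2h_2\nu_2}=1$, so $\nu=0$ by irrationality. Thus $\pi(U)=c$ is a scalar. Each generator occurs equally often in $U$, so $4$ divides $n$.

Now apply $\pi$ to the antipode identity $\sum S(U_{(1)})U_{(2)}=0$. Since $\mathcal I$ is a Hopf ideal, minimality removes all but the two extreme terms, and $\pi(SU)=-c$. On the other hand, $S$ reverses each word and multiplies it by
$$
(-1)^n\prod_{i<j}\omega(\epsilon^i,\epsilon^j)=(-1)^{n(n+1)/2}e^{\langle\nu,\nu\rangle/2}=1 .
$$
The algebra generated by $e^{\pm x}$, $e^{\pm y}$ and $\psi^\pm$ has an anti-automorphism fixing these generators. It implements the reversal of words and fixes scalars, so $\pi(SU)=c$. Hence $c=0$, a contradiction.

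## B Proof of the Yang-Baxter equation

Put $s=e^{-\theta}$ and $t=e^{-\theta'}$. Let $\mathcal D$ be the algebra of Laurent polynomials in $e^{X_n}$ and $e^{Y_n}$, $n=1,2,3$. It has no zero divisors.

Conjugation by the Gaussian $G_1$ of the first link maps $(X_1,X_2,X_3)$ to $(X_2,2X_2-X_1,X_3)$. It acts similarly on the $Y_n$, as does $G_2$ on the second link. These automorphisms of $\mathcal D$ obey the braid relation, and we adjoin them as symbols obeying it. Each side of (4.9) is then $G_1G_2G_1$ times an invertible power series in $s,t$ whose coefficients are matrices over $\mathcal D$.

Let $\mathsf Z$ be the inverse of the right side times the left side. It preserves the fermion number and, by (4.5), commutes with every $\mathsf F_\epsilon(1,s,st)$. We show that $\mathsf Z=1$.

**The empty and the filled state.** Here (4.9) is a product of two copies of the Faddeev-Volkov relation for $w_h$ [8]. We include a proof. The ratio $z$ of the two sides of one copy has coefficients that are Laurent polynomials in $e^{2\xi_1}$ and $e^{2\xi_2}$, and its constant term is $1$. By (4.1) it commutes with
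$$
A_\pm=e^{\pm2X_1}+s^2e^{\pm2X_2}+s^2t^2e^{\pm2X_3}.
$$
Suppose that $z$ has a non-scalar coefficient, and take one of lowest total degree. It commutes with $e^{2X_1}$, so it does not involve $\xi_1$. It also commutes with the leading term of $s^{-2}[A_+,A_-]$, a non-zero multiple of $\sinh2\xi_1$, so it does not involve $\xi_2$. This is a contradiction, and $z$ is a scalar series. The anti-automorphism exchanging $\xi_1$ and $\xi_2$ exchanges the two sides of the relation. Hence $z^2=1$, and so $z=1$.

**One-particle states.** On these, $\mathsf Z-1$ is a $3\times3$ matrix over $\mathcal D[[s,t]]$. Let $|3\rangle$ be the filled state. By the previous step, $\mathsf Z-1$ annihilates the columns
$$
c_1=\mathsf F_{(+,+,+)}|0\rangle,\qquad c_2=\mathsf F_{(-,-,+)}|0\rangle,\qquad c_3=\mathsf F_{(+,-,-)}\mathsf F_{(-,+,-)}|3\rangle .
$$
The first entries of $c_1$ and $c_2$ are invertible monomials, so there is a monomial $d$ for which $c_2-c_1d$ has first entry zero. Its second entry is $s$ times a sum of two distinct monomials, and its third entry is divisible by $st$. The third entry of $c_3$ is also $s$ times a sum of two distinct monomials, and its other entries are divisible by $st$.

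The matrix with columns $c_1$, $(c_2-c_1d)/s$ and $c_3/s$ is therefore diagonal with non-zero diagonal entries at $s=t=0$. Since $\mathcal D$ has no zero divisors, the lowest-order term of $\mathsf Z-1$ must vanish. Hence $\mathsf Z=1$ on one-particle states.

**Two-particle states.** The same argument applies after exchanging $|0\rangle$ with $|3\rangle$ and raising with lowering operators. This proves (4.9).

## References

[1] D. Ridout and J. Teschner, *Integrability of a family of quantum field theories related to sigma models*, arXiv:1102.5716.

[2] C. Meneghelli and J. Teschner, *Integrable light-cone lattice discretizations from the universal R-matrix*, arXiv:1504.04572.

[3] V. A. Fateev, *The sigma model (dual) representation for a two-parameter family of integrable quantum field theories*, Nucl. Phys. B473 (1996) 509.

[4] V. V. Bazhanov and S. L. Lukyanov, *Integrable structure of quantum field theory: classical flat connections versus quantum stationary states*, arXiv:1310.4390.

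[5] V. V. Bazhanov, S. L. Lukyanov and B. A. Runov, *Bukhvostov-Lipatov model and quantum-classical duality*, arXiv:1711.09021.

[6] M. Rosso, *Quantum groups and quantum shuffles*, Invent. Math. 133 (1998) 399; N. Andruskiewitsch and H.-J. Schneider, *Pointed Hopf algebras*, MSRI Publ. 43 (2002) 1.

[7] H. Yamane, Publ. RIMS 35 (1999) 321; I. Heckenberger, F. Spill, A. Torrielli and H. Yamane, *Drinfeld second realization of the quantum affine superalgebras of $D^{(1)}(2,1;x)$ via the Weyl groupoid*, arXiv:0705.1071.

[8] L. D. Faddeev and A. Yu. Volkov, Theor. Math. Phys. 92 (1992) 837; Phys. Lett. B315 (1993) 311; Lett. Math. Phys. 32 (1994) 125; arXiv:hep-th/9710039.

[9] K. Dahiya and E. Mukhin, *Intertwiners of representations of exceptional type quantum affine superalgebras*, arXiv:2607.24379.

[10] M. Jimbo, *Quantum R matrix for the generalized Toda system*, Commun. Math. Phys. 102 (1986) 537.

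[11] S. Catterall and S. Karamov, *Exact lattice supersymmetry: the two-dimensional N=2 Wess-Zumino model*, arXiv:hep-lat/0108024.

[12] A. D'Adda, I. Kanamori, N. Kawamoto and J. Saito, *Species doublers as super multiplets in lattice supersymmetry: chiral conditions of Wess-Zumino model for D=N=2*, arXiv:1107.1629.
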